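\documentclass[floatfix,prl,aps,twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}
\title{Exact Radio Frequency Addressing of Single Lattice Sites in the
Presence of Tunnelling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the addressability of atoms that are free to tunnel in a tilted
optical lattice. We prove that instantaneous, spatially uniform radio
frequency pulses can apply any spin rotation to one site out of $N$ and
return all other atoms exactly to their initial spin and position, however
far the localized eigenstates extend. In a single band with hopping of
finite range the sequence does not depend on the tunnelling amplitudes and
contains $O(\log^2N)$ pulses. Its duration is a constant times the inverse
frequency shift between adjacent sites, independently of $N$, which is
optimal up to the constant. For two spin states with a force ratio of 2:1
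we give a sequence in closed form that is exact for every band shape. We
also bound the errors caused by the pulse length and by the curvature of
the trap.
\end{abstract}

\maketitle

Magnetic resonance in a field gradient is one of the simplest ways to
reach individual atoms in an optical lattice. Ott et al.\,\cite{Ott2004}
showed that atoms in a lattice with parabolic confinement occupy localized
states on the slopes of the trap, and that a radio frequency (rf) field
removes them from a chosen region. The resolution of this method is
limited by the extension of a localized state. To reach single sites they
proposed to shrink the states, which requires a depth of 30 recoil
energies in their trap, or of more than 10 in a linear gradient of
300\,G/cm. Resonance addressing has since been brought to the level of
single atoms and single sites
\cite{Schrader2004,Karski2010,Weitenberg2011}, and composite pulses
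\cite{Li2006} have produced site-resolved gates with reduced crosstalk
\cite{Lee2013}. With periodic fields of adjustable period, one qubit out of
$N$ can be addressed exactly in $O(N)$ global steps
\cite{Joo2006,Zhou2006}. All these single-site schemes treat the atoms as
pinned. Global control of mobile atoms has been based on a time dependent
superlattice \cite{Hu2025,Calliari2026} or, without site resolution, on
microwave induced hopping in a deep spinor lattice \cite{Mischuck2010}. To
our knowledge it has remained open whether an rf field alone can address a
site exactly while the atoms tunnel, and how much time this would cost.

In this work we show that it can, and that the cost is at most a constant
factor, however strong the tunnelling and however large the register. The
lattice and the gradient are static. We use $\pi$ pulses to interchange the
forces on the two spin states, and time them such that both states perform
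the same motion but acquire a relative phase that is linear in the site
index. Nested commutators turn such phases into a single-site gate. Most of
the phases needed are small, and small phases can be produced in a small
fraction of a Bloch period. This keeps the total time bounded.

We consider noninteracting two-level atoms in one band of a spin
independent lattice, with the linear potential favored in
Ref.\,\cite{Ott2004}. In the frame that rotates at the resonance frequency
of the target site $n=0$, and with $\hbar=1$,
\begin{equation}
\label{ham}
H=\sum_{0<|r|\le R}J_rS^r+\Big(F+\frac{\Delta}{2}\sigma_z\Big)n
+\mathbf h(t)\cdot\bm\sigma .
\end{equation}
Here $S|n\rangle=|n+1\rangle$, the $J_r=J_{-r}^*$ are the tunnelling
amplitudes, and $\mathbf h$ is the uniform rf field. The two spin states
have the tilts $F_{\uparrow,\downarrow}=F\pm\Delta/2$ per site, so that
$\Delta$ is the frequency shift between adjacent sites. We take $F>0$ and
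$\Delta>0$ \cite{tilt}. A pulse is an instantaneous rotation of all spins
by the same element of SU(2) \cite{pulse}.

It is instructive to see first why a weak field fails. The states
$|2,2\rangle$ and $|2,1\rangle$ of $^{87}$Rb have
$F_\uparrow=2F_\downarrow=2\Delta$. For nearest-neighbor tunnelling $J$ the
localized states have the energies $mF_\sigma$ and the Bessel amplitudes
$\mathcal J_{n-m}(2J/F_\sigma)$. The field couples the states $(m,\uparrow)$
and $(m',\downarrow)$ through their overlap $\mathcal J_{m-m'}(J/\Delta)$,
which gives rise to the familiar sidebands \cite{Beaufils2011}. A field
tuned to $m=m'=0$ is then also resonant with every transition
$m\to m'=2m$. A weak $\pi$ pulse on $m=0$ therefore flips the atoms in
$m=\pm1$ with the probability $\sin^2(\pi\mathcal J_1/2\mathcal J_0)$. At
$J=\Delta$ this is 62\%, and it is not reduced by lowering the power.

Our aim is instead the evolution operator
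\begin{equation}
\label{target}
U_G=\sum_n|n\rangle\langle n|\otimes G_n,\quad
G_n=\begin{cases}G,&N\ \text{divides}\ n,\\ 1,&\text{otherwise,}\end{cases}
\end{equation}
where $G$ is any element of SU(2) and $N=2^L$ with $L\ge2$. In a register of
$N$ adjacent sites it acts on one site and leaves the spin, the position
and the phase of all other atoms untouched. We denote the duration of a
sequence by $T$ and the number of its pulses by $P$, and prove three
statements.

(i) For every finite $R$ there is a constant $C$, depending only on $R$ and
$\Delta/F$, such that every $U_G$ is produced exactly by a sequence with
\begin{equation}
\label{main}
T\le C/\Delta,\qquad P\le C\log_2^2N .
\end{equation}
The same sequence works for all values of the $J_r$.

(ii) If $F_\uparrow=2F_\downarrow$, an explicit sequence with $P<28L^2$ and
$T<14L^2(2\pi/\Delta)$ produces $U_G$ exactly for every band with
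$\sum_r|J_r|<\infty$, including $R=\infty$.

(iii) If $G$ is a rotation by the angle $\gamma\in[0,\pi]$, any uniform rf
field that produces $U_G$ needs $T\ge\gamma/\Delta$. If $G$ is not
diagonal, any sequence of pulses needs $P\ge1+\log_2N$.

We begin by reducing $U_G$ to pulses and to the phase gradients
\begin{equation}
W(\alpha)=e^{-i\alpha n\sigma_z}.
\end{equation}
As in Ref.\,\cite{Zhou2006} we test the binary digits of $n$, but we
combine the tests by a tree of commutators, a device known from branching
programs \cite{Barrington1989} and Brunnian words \cite{Demaine2014}. For
$j=0,\dots,L-1$ let
\begin{equation}
\Lambda_j=i\sigma_zW(\alpha_j),\qquad \alpha_j=\pi/2^{j+1}.
\end{equation}
If $N$ divides $n$, every $\Lambda_j$ equals $\pm i\sigma_z$. Any other $n$
is an odd multiple of $2^j$ for some $j<L$, and on this site
$\Lambda_j=\pm1$. The group commutator $ABA^{-1}B^{-1}$ equals 1 if either
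factor is $\pm1$. For $A=\pm i\,\mathbf a\cdot\bm\sigma$ and
$B=\pm i\,\mathbf b\cdot\bm\sigma$, with unit vectors that enclose the angle
$\beta$, it equals
\begin{equation}
\label{comm}
(AB)^2=\cos2\beta+i\sin2\beta\;\mathbf c\cdot\bm\sigma ,
\end{equation}
where $\mathbf a\times\mathbf b=\mathbf c\sin\beta$. Every element of SU(2)
has this form.

Take any binary tree with $L$ leaves and assign $G$ to its root. Going down
the tree, use (\ref{comm}) to write the element at each node as the
commutator of two elements of the form $i\,\mathbf a\cdot\bm\sigma$, and
assign these to its children. At leaf $j$ we arrive at some
$i\,\mathbf a_j\cdot\bm\sigma$. We replace it by $O_j\Lambda_jO_j^{-1}$,
where $O_j$ is a pulse with
$O_j\sigma_zO_j^{-1}=\mathbf a_j\cdot\bm\sigma$, and evaluate the
commutators up the tree. If $N$ divides $n$ the result is $G$. On every
other site one leaf is $\pm1$, so that all nodes above it equal 1. The
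resulting word is thus $U_G$.

A leaf at the depth $d_j$ contributes $m_j=2^{d_j}$ factors
$W(\pm\alpha_j)$ to this word. A balanced tree gives $\sum_jm_j<2L^2$. For
statement (i) we need a tree in which the large phases occur only a bounded
number of times. The integers
$d_j=\lceil\log_2\min\{2L,4(j+1)^2\}\rceil$ satisfy
$\sum_j2^{-d_j}\le1/2+\pi^2/24<1$. By Kraft's inequality \cite{Cover2006}
there is a binary tree with leaf $j$ at a depth of at most $d_j$, and for
this tree
\begin{equation}
\label{mult}
m_j\le\min\{4L,\,8(j+1)^2\}.
\end{equation}

We now explain how $W(\alpha)$ can be produced while the atoms move. We
call an echo a free evolution of duration $\tau$ that is interrupted by an
even number of $\pi$ pulses about the alternating axes $\pm x$. As in a
Stern-Gerlach interferometer \cite{Margalit2021}, its effect is to replace
$\Delta$ by $u(t)\Delta$, where $u=\pm1$ changes sign at each pulse. An
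atom that enters with $\sigma_z=\pm1$ leaves with the same spin, and its
accumulated tilt is
\begin{equation}
A_\pm(t)=Ft\pm a(t),\qquad a(t)=\frac{\Delta}{2}\int_0^tu\,dt' .
\end{equation}
The motion in each of these two branches can be solved exactly
\cite{Dunlap1986,Korsch2003}. For a real $\phi$ and a complex vector
$z=(z_1,\dots,z_R)$, with $z_{-r}=z_r^*$, define
\begin{equation}
g(\phi,z)=e^{-i\phi n}\exp\Big(-i\sum_rJ_rz_rS^r\Big),
\end{equation}
which is $2\pi$-periodic in $\phi$. Since $e^{i\phi n}Se^{-i\phi n}
=e^{i\phi}S$ and all powers of $S$ commute, the two branches evolve with
\begin{equation}
\label{branch}
U_\pm=g\big(A_\pm(\tau),Z^\pm\big),\qquad
Z^\pm_r=\int_0^\tau e^{irA_\pm(t)}dt ,
\end{equation}
and products obey
\begin{equation}
\label{prod}
g(\phi',z')\,g(\phi,z)=g\big(\phi+\phi',\,z_r+e^{ir\phi}z'_r\big).
\end{equation}
In this notation $W(\alpha)$ has the branches $g(\pm\alpha,0)$. All
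conditions below concern only $\phi$ and $z$, which is why the sequences do
not depend on the $J_r$. The vanishing of all $Z_r$ is the condition for
exact dynamic localization \cite{Dunlap1986,Dignam2002}, and spin dependent
tunnelling has been engineered by modulating the gradient itself
\cite{Jotzu2015}. Here the condition has to be met in both branches at
once, with only two available forces and with a prescribed difference of
the accumulated tilts.

\begin{table*}
\caption{\label{table1}The echo for $F_\uparrow=2F_\downarrow$. The last two
rows give the accumulated tilt at the end of interval $i$ in units of
$\xi$, up to multiples of $2\pi$. Both branches start at zero. Bold entries
mark the intervals that a branch spends in the state $\downarrow$.}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrrrrrrrr}
$i$&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\
$k_i$&$1$&$-2$&$2$&$1$&$-1$&$-1$&$2$&$-2$&$1$&$1$&$-1$&$-2$&$2$&$-1$\\
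\hline
$A_+/\xi$&$2$&$\bm{0}$&$4$&$\bm{5}$&$3$&$\bm{2}$&$6$&$\bm{4}$&$6$&$\bm{7}$&
$5$&$\bm{3}$&$7$&$\bm{6}$\\
$A_-/\xi$&$\bm{1}$&$-3$&$\bm{-1}$&$1$&$\bm{0}$&$-2$&$\bm{0}$&$-4$&
$\bm{-3}$&$-1$&$\bm{-2}$&$-6$&$\bm{-4}$&$-6$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

For $F_\uparrow=2\Delta$ and $F_\downarrow=\Delta$ this can be done in
closed form. Reduce $\alpha$ to $[0,2\pi)$ and put $\xi=\alpha/6$. The echo
consists of 14 intervals, each followed by a $\pi$ pulse. With the integers
$k_i$ of Table \ref{table1}, interval $i$ lasts $k_i\xi/\Delta$ if $k_i>0$
and $(2\pi+k_i\xi)/\Delta$ if $k_i<0$. The $k_i$ add up to zero and seven of
them are negative, so that $\tau=7(2\pi/\Delta)$. The table shows that
$A_\pm(\tau)=\pm\alpha$ modulo $2\pi$. Let $\epsilon_i$ be the change of
$e^{irA_\pm}$ during interval $i$. This interval contributes
$\epsilon_i/(2ir\Delta)$ to $Z_r^\pm$ if it is spent in $\uparrow$, and
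twice as much if it is spent in $\downarrow$. Hence
\begin{equation}
\label{tele}
2ir\Delta\,Z_r^\pm=\sum_{\text{all }i}\epsilon_i
+\sum_{i\text{ in }\downarrow}\epsilon_i .
\end{equation}
The first sum equals $e^{\pm ir\alpha}-1$. In the second sum the seven
steps can be reordered to form the chains
\begin{align*}
A_+/\xi:&\quad 6\to7\to6\to4\to5\to3\to2\to0,\\
A_-/\xi:&\quad -6\to-4\to-3\to-1\to-2\to0\to1\to0 .
\end{align*}
It therefore equals $1-e^{\pm ir\alpha}$, and $Z_r^\pm=0$ for every
$r\ne0$. The echo is exactly $W(\alpha)$. Inserting it into the balanced
tree and merging adjacent pulses proves (ii). A register of 16 sites, for
example, needs 16 echoes or 112 periods $2\pi/\Delta$.

We now turn to statement (i). We measure time in units of $1/F$, so that
$A_\pm=t\pm a(t)$ and $a$ has the slopes $\pm\kappa$ with
$\kappa=\Delta/2F$. The letter $C$ and the symbol $O$ stand for constants
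and bounds that depend only on $R$ and $\kappa$. The idea is not to bring
the atoms back to their sites after each phase gradient. We allow a motion
$g(\phi,z)$ to build up, provided that it is the same for both spin states,
because it then commutes with all pulses. For any $\phi$ and any $z$ with
all $|z_r|\le1$ we construct two kinds of echo, each with at most $C$
pulses.

(a) For $|\alpha|\le\pi/2$ there is a slow echo with $\tau\le C$ and
\begin{equation}
\label{slow}
U_\pm\,g(\phi,z)=g(\pm\alpha,0).
\end{equation}

(b) There is an $\alpha_*>0$, depending only on $R$ and $\kappa$, such that
for $0<|\alpha|\le\alpha_*$ there is a fast echo with
$\tau\le C|\alpha|^{1/(2R+1)}$ and
\begin{equation}
\label{fast}
U_\pm\,g(\phi,z)=g(\phi+\tau,z')\,g(\pm\alpha,0),
\end{equation}
where $z'$ is the same for both branches and $|z'_r|\le|z_r|+\tau$.

Both constructions use the $2R$-dimensional real space $V$ spanned by the
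functions $\cos ry$ and $\sin ry$ with $1\le r\le R$.

The proof of (a) follows a standard pattern of geometric control theory
\cite{Jurdjevic1997}. We call a loop an echo of duration
$\tau_0=2\pi/(R+1)$ with $a(\tau_0)=0$. Its branches are
$g(\tau_0,Z^\pm)$. Since $\sum_{q=0}^Re^{irq\tau_0}=0$ for $1\le r\le R$,
Eq.\,(\ref{prod}) shows that $R+1$ repetitions of a loop give the identity.
The inverse of a loop is thus again an echo. A loop with the vectors
$\tilde Z^\pm$, followed by the inverse of a loop with the vectors $Z^\pm$,
has the branches $g(0,\tilde Z^\pm-Z^\pm)$, and such differences add when
the echoes are concatenated.

Regard $Z=(Z^+,Z^-)$ as a point of $\mathbb R^{4R}$. We claim that the
points of all loops do not lie in a hyperplane. Otherwise there would be
$f_\pm\in V$, not both zero, for which
\begin{equation}
\label{hyper}
\int_0^{\tau_0}\big[f_+(t+a(t))+f_-(t-a(t))\big]dt
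\end{equation}
has the same value for all loops. Every smooth $a$ with $|\dot a|<\kappa$
and $a(0)=a(\tau_0)=0$ is a uniform limit of loops, as one sees by matching
its increments on a fine grid. The integral (\ref{hyper}) would therefore
be constant on these functions too, and its first variation would give
$f_+'(t+a)=f_-'(t-a)$ on an open set of the $(t,a)$ plane. The exponentials
$e^{ir(t\pm a)}$ with $r\neq0$ are linearly independent on such a set, so
that $f_+=f_-=0$. This proves the claim.

Consequently, finitely many loops already fail to lie in a hyperplane. If
we allow intervals of zero length, they all belong to one family of loops
with a fixed number of pulses. The pulse times $\lambda$ of this family
form a convex polytope, because $a(\tau_0)=0$ is a linear condition, and
$Z(\lambda)$ is a smooth function. Its derivatives along the polytope span
$\mathbb R^{4R}$, since otherwise its image would lie in a hyperplane.
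Choose $4R$ interior points $\lambda_i$ and directions $v_i$ with linearly
independent derivatives. By the inverse function theorem the sums
$\sum_i[Z(\lambda_i+\eta_iv_i)-Z(\lambda_i)]$ with small $\eta_i$ fill a
ball around zero. By repetition, any pair of branches $g(0,w^\pm)$ with
$|w_r^\pm|\le C$ is then realized with a bounded duration and a bounded
number of pulses.

To obtain (\ref{slow}), keep $u=\operatorname{sgn}\alpha$ for the time
$|\alpha|/\kappa$. Then append two equal intervals with $u=+1$ and $u=-1$,
of total length less than $2\pi$, such that $\phi$ plus the elapsed time is
a multiple of $2\pi$. This turns $g(\phi,z)$ into $g(\pm\alpha,\zeta^\pm)$
with $|\zeta^\pm_r|\le1+\pi/(2\kappa)+2\pi$. A final echo with
$w^\pm_r=-e^{\mp ir\alpha}\zeta^\pm_r$ removes $\zeta^\pm$ and completes
the proof of (a).

To prove (b) we require $a(\tau)=\alpha$ and put $x(t)=a(t)-\alpha$, a
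zigzag with the slopes $\pm\kappa$ that runs from $-\alpha$ to 0. By
(\ref{branch}) and (\ref{prod}), Eq.\,(\ref{fast}) holds with
\begin{equation}
z'_r=e^{\mp ir\alpha}z_r+e^{ir\phi}\int_0^\tau e^{ir(t\pm x)}dt ,
\end{equation}
which obeys $|z'_r|\le|z_r|+\tau$. The two signs give the same $z'$ if
\begin{equation}
\label{cond}
\int_0^\tau e^{irt}\,\frac{\sin rx(t)}{r}\,dt
=e^{-ir\phi}z_r\frac{\sin r\alpha}{r},\quad 1\le r\le R .
\end{equation}
The right side is at most $|\alpha|$ in modulus. The left side is the value
at $f(y)=e^{iry}$ of the linear functional
\begin{equation}
\mathcal I(f)=\frac12\int dt\int_{-x(t)}^{x(t)}f(t+\eta)\,d\eta .
\end{equation}
We start with a straight ramp from $x=-\alpha$ to $x=0$. It takes the time
$|\alpha|/\kappa$, and for $|\alpha|\le2\kappa$ it contributes at most
$\alpha^2/2\kappa\le|\alpha|$ to (\ref{cond}). We move the origin of time to
the end of the ramp, which changes only phases. The rest of the zigzag must
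then give prescribed values of $\mathcal I(e^{iry})$, of modulus at most
$2|\alpha|$. Now $V$ is the solution space of the differential equation
$\prod_{r=1}^R(\partial_y^2+r^2)f=0$, and therefore has a basis
\begin{equation}
f_m(y)=y^m+O(y^{2R}),\qquad m=0,\dots,2R-1 .
\end{equation}
Our task is thus to give the $2R$ real numbers $\mathcal I(f_m)$ prescribed
values of modulus at most $C|\alpha|$.

We use $2R$ consecutive slots of length $\ell\le1$ and divide each into $Q$
teeth of length $\delta=\ell/Q$. On every tooth of slot $i$, the function
$x$ makes a triangular excursion upwards with the base $(1+p_i)\delta/2$,
followed by one downwards with the base $(1-p_i)\delta/2$, where
$|p_i|\le1$. The signed area of a tooth is $\kappa\delta^2p_i/4$, and its
unsigned area is at most $\kappa\delta^2/4$. The argument $t+\eta$ stays
within $(1+\kappa)\delta$ of every point of the tooth. Hence slot $i$
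contributes
\begin{equation}
\frac{\kappa\ell^2}{4Q}\Big[p_i\langle f\rangle_i
+O\big(\delta\max|f'|\big)\Big]
\end{equation}
to $\mathcal I(f)$, where $\langle f\rangle_i$ is the mean of $f$ over the
slot and the maximum is taken over $|y|\le(2R+\kappa)\ell$. In this range
$|f_m'|\le C\ell^{m-1}$, and
$\langle f_m\rangle_i=\ell^m[M_{mi}+O(\ell)]$ with
$M_{mi}=\int_{i-1}^iy^mdy$. Summing over the slots we find
\begin{equation}
\label{lin}
\frac{4Q}{\kappa\ell^{m+2}}\,\mathcal I(f_m)
=\sum_{i=1}^{2R}M_{mi}\,p_i+e_m(p),
\end{equation}
where $e_m$ is continuous in $p$ and $|e_m|\le C(\ell+1/Q)$. The matrix $M$
is invertible, because a polynomial of degree less than $2R$ with zero mean
on $2R$ adjacent intervals has $2R$ zeros and vanishes.

The prescribed values $b_m$ of the left side of (\ref{lin}) obey
$|b_m|\le CQ|\alpha|/\ell^{2R+1}$. We first fix $Q$ large, then put
$\ell=(C_1|\alpha|)^{1/(2R+1)}$ with a constant $C_1$ that is large
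compared with $Q$, and finally choose $\alpha_*$ small. In this way $b$ and
$e$ become so small that $p\mapsto M^{-1}[b-e(p)]$ maps the cube
$[-1,1]^{2R}$ into itself. By Brouwer's theorem this map has a fixed point,
which solves (\ref{cond}). The echo has $O(RQ)$ pulses and the duration
$|\alpha|/\kappa+2R\ell$, which proves (b).

We can now assemble the sequence from the tree (\ref{mult}). With the
constant $C$ of (b), choose $j_0$ such that $\alpha_{j_0}\le\alpha_*$ and
\begin{equation}
\label{sum}
\sum_{j\ge j_0}8(j+1)^2\,C\alpha_j^{1/(2R+1)}\le1 .
\end{equation}
The series converges because $\alpha_j$ decreases geometrically, so that
$j_0$ depends only on $R$ and $\kappa$. We go through the word for $U_G$ in
time order, starting from $g=1$. Each factor $W(\pm\alpha_j)$ is replaced
by the slow echo if $j<j_0$, and by the fast echo otherwise, computed for
the current values of $\phi$ and $z$. After every step the evolution
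operator is $g(\phi,z)$ times the part of the word completed so far. A slow
echo resets $z$ to zero, and a fast echo raises $|z_r|$ by no more than its
duration. By (\ref{sum}) all fast echoes together last at most one unit of
time, so that the hypothesis $|z_r|\le1$ holds throughout. A last slow echo
with $\alpha=0$ removes $g$ and leaves $U_G$. There are at most
$1+\sum_{j<j_0}8(j+1)^2$ slow echoes, independently of $N$, and at most
$4L^2+1$ echoes in all. Restoring the unit $1/F=2\kappa/\Delta$ gives
(\ref{main}) and proves (i).

The limits (iii) are easier to derive. Let $U(t)$ be the evolution under
any field $\mathbf h(t)$, and compare the states $U(t)|0,\chi\rangle$ and
$S^{-1}U(t)|1,\chi\rangle$ for a spinor $\chi$. They coincide at $t=0$, and
their Hamiltonians differ by $F+\Delta\sigma_z/2$, whose uncertainty is at
most $\Delta/2$. By the Mandelstam-Tamm relation \cite{Anandan1990},
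applied in the interaction picture of $H$, the angle between them grows at
most at the rate $\Delta/2$. At the end they equal $|0,G\chi\rangle$ and
$|0,\chi\rangle$. If the spin of $\chi$ is perpendicular to the axis of
$G$, they enclose the angle $\gamma/2$, and hence $T\ge\gamma/\Delta$. For
the number of pulses, consider the amplitude
$\langle n,\downarrow|U|n,\uparrow\rangle$. It is a sum over the $2^{P-1}$
spin histories between the pulses, and by (\ref{branch}) each history
contributes a constant times $e^{-iAn}$ with some real $A$. A sum of at
most $N-1$ exponentials that vanishes at $n=1,\dots,N-1$ vanishes at every
site, since the Vandermonde matrix is invertible. The amplitude at $n=0$ is
not zero if $G$ is not diagonal, so that $2^{P-1}\ge N$.

It remains to discuss how far these results carry towards an experiment.
Suppose that each pulse takes a time $\tau_p$, inserted between the free
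intervals, and that the potential has an additional curvature
$\Omega_\sigma n^2$ with $|\Omega_\sigma|\le\Omega$. Let
$\nu_k=\sum_r|r|^k|J_r|$ be finite for $k\le2$. Only the tunnelling fails
to commute with $n$, and $nS^r=S^r(n+r)$. Along the ideal evolution
$\|n\psi\|$ therefore grows at most at the rate $\nu_1$, and $\|n^2\psi\|$
at most at the rate $2\nu_1\|n\psi\|+\nu_2$. For an atom that starts on a
site $|n|\le N$ this gives $\|n\psi\|\le\rho$ and $\|n^2\psi\|\le\rho^2$,
with $\rho^2=(N+\nu_1T)^2+\nu_2T$. Duhamel's formula then bounds the norm
of the error in the final state by
\begin{equation}
\label{error}
P\tau_p\big(\nu_0+F_\uparrow\rho\big)+\Omega\,(T+P\tau_p)\,\rho^2 .
\end{equation}
For given $J_r/\Delta$, a Rabi frequency that is large compared with
$\Delta N\log^2N$ makes the first term small in the sequence (i). In a
parabolic trap, with the target $n_c$ sites away from the center, one has
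$\Omega=F_\uparrow/2n_c$. The second term then vanishes as $1/n_c$ at fixed
$N$ and $J_r/\Delta$, even if the localized states cover many sites. For
the trap of Ref.\,\cite{Ott2004}, where $n_c$ is a few hundred, this bound
is not yet small, and a linear gradient would be needed. We have neglected
collisions and transitions between bands. We have also not evaluated the
constant in (\ref{main}), which we expect to be large, so that for small
registers the explicit sequence (ii) is the natural choice.

Two variants are closer to the technique of Ref.\,\cite{Ott2004}. If the
unwanted atoms may be removed, no commutators are needed. An echo
$W(\alpha_j)$ between two opposite $\pi/2$ pulses flips the spin on the odd
multiples of $2^j$ and does not flip it on the even ones. Removing the
flipped atoms after each of the steps $j=0,\dots,L-1$ leaves exactly one
site out of $N$ populated. Moreover, the rf field may couple a whole Zeeman
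multiplet, with $\sigma_z/2$ in (\ref{ham}) replaced by a spin component
with the eigenvalues $\mu$. The branches then have $A_\mu=t+2\mu a$. The
proof of (a), started from $g=1$, applies to all branches with $\mu\neq0$
at once, because the exponentials $e^{ir(t+2\mu a)}$ are linearly
independent. A branch with $\mu=0$ returns by itself, since the slow echo
lasts a whole number of Bloch periods. The word for $U_G$ is valid in every
representation of SU(2). Slow echoes alone therefore give exact single-site
rotations of the multiplet in a time $O(\log^2N)/\Delta$, with a constant
that also depends on the spin.

In conclusion, the extension of the localized states does not limit the
resolution of rf addressing. First, uniform pulses in a static gradient
produce single-site gates without any crosstalk or displacement, for
tunnelling amplitudes that may be arbitrarily large and need not be known.
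Second, the time required is of the order $1/\Delta$ for any number of
sites, which even pinned atoms cannot improve by more than a constant
factor. Third, for a force ratio of 2:1 an echo of 14 pulses cancels the
tunnelling of every range. The smallest constant in (\ref{main}) and the
exact order of the number of pulses, between $\log N$ and $\log^2N$, remain
to be found.

\begin{references}
\bibitem{tilt}
Whenever $F$ and $\Delta$ are nonzero, their signs can be chosen by
reflecting the lattice and relabelling the spin states. A spin independent
force such as gravity can be used to make $F$ nonzero, or to adjust the
ratio $F_\uparrow/F_\downarrow$ to 2.
\bibitem{pulse}
By the Euler decomposition, such a rotation consists of at most three
resonant pulses. We count it as one.
\end{references}

\end{document}
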